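\documentclass[12pt]{article}
\usepackage{jheppub}
\allowdisplaybreaks[3]

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rr}{\mathsf{r}}

\title{Time-like cosets at all string levels: absorption, superradiance and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We calculate the tree-level reflection matrix of every type-II string state off the charged rotating black fivebrane described by the time-like coset $\frac{SL(2,\mathbb{R})\times SU(2)\times U(1)}{U(1)}\times\mathbb{T}^4$. The result is exact in the level $k$. It extends the known massless NS-NS two-point functions to all oscillator levels and all four sectors. We show that the greybody factor is independent of the polarization of the string. We find that rapidly rotating backgrounds superradiate, with the sharp threshold $|\Omega_L|+|\Omega_R|=1/2$ in the absence of winding and momentum charges. We then determine the quasinormal frequencies, and prove that no mode obeying the unitarity bound on the $SL(2,\mathbb{R})$ spin grows in time, for any non-extremal choice of the gauging.
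}

\begin{document}
\maketitle

\section{Introduction}

Gauged Wess-Zumino-Witten (WZW) models are among the few settings in which a black hole can be probed by a string of any mass, with no expansion in the curvature. The prototype is the two-dimensional black hole $SL(2,\mathbb{R})/U(1)$ \cite{Witten,DVV}, which together with $SU(2)$ describes the throat of $k$ near-extremal NS5-branes \cite{MS}. Coupling it to further compact directions gives the black hole charge \cite{HH,GRS} and angular momentum \cite{Sfetsos}.

Chakraborty and Goykhman \cite{CG} combined both in the time-like coset
\begin{equation}
\label{coset}
\frac{SL(2,\mathbb{R})\times SU(2)\times U(1)_x}{U(1)}\times\mathbb{T}^4\,.
\end{equation}
They derived its geometry and thermodynamics, constructed the massless NS-NS vertex operators, and found two diffusive poles in their two-point functions. More recently, Massai and Turetta \cite{MT} obtained the fivebrane decoupling limit of the general rotating three-charge black hole from a null-gauged model of the same kind. Li \cite{Li} analyzed the Euclidean partition function of the bosonic coset without the $SU(2)$ factor.

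The real-time response of these black holes has been calculated for the string ground state \cite{DVV,EGKR,NRS} and for massless states \cite{PS,GP,CG}. For the BTZ black hole one also knows the quasinormal modes of free higher-spin fields \cite{DD}, and the contribution of stringy quasinormal modes to the one-loop amplitude \cite{AT}. For the horizonless relatives of \eqref{coset}, a search for unstable string modes found none \cite{MMT}. We are not aware of a calculation of the response of \eqref{coset} at general string level, or of a proof of its stability. Stability is not automatic. The diffusive poles lie one step above the poles of a scalar field because their vertex operators carry one unit of spin under the horizon boost. Massive strings carry arbitrarily many units, which pushes their poles further towards the unstable half-plane.

In this paper, we solve the linear response problem for all perturbative strings on \eqref{coset}, at finite $k$. The reflection matrix is given by \eqref{Rfull} and \eqref{S}. It is a diagonal matrix of ratios of Gamma functions, multiplied on both sides by explicit polynomial matrices or their inverses. We draw three consequences from it.

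First, the reflection matrix is a number times a unitary matrix. All polarizations with the same mass, charges and sector therefore have the same greybody factor \eqref{greybody}. Second, the black hole superradiates when the horizon angular velocities obey $|\Omega_L|+|\Omega_R|>1/2$. This condition is also necessary when the background has no winding or momentum charge. The effect is absent for minimally coupled scalars. Third, there is nevertheless no growing mode. A solution of the mode equation can grow only if the $SL(2,\mathbb{R})$ spin obeys $\re j>k-1$, whereas the unitarity bound requires $\re j<(k-1)/2$. We also give the quasinormal frequencies in closed form, and count the modes that come from an NS side of the string.

Our derivation takes three standard facts about the $SL(2,\mathbb{R})$ model as input: the reflection coefficient of its primaries \cite{Teschner,GK}, its free-field description in the asymptotic region, and the unitarity bound on normalizable states \cite{GK,MO}. Fixing the reflection of descendants by the chiral algebra is an idea from Liouville theory \cite{ZZ}, which has been applied to the bosonic black hole sigma-model in \cite{KL,BKL}. The free fields that we use are a supersymmetric version of those of \cite{Wakimoto,Nem}. The description of charged cosets by chiral boosts follows \cite{GKboost}. The way in which the unitarity bound enters the stability proof resembles its role in the $AdS_3$ no-ghost theorem \cite{EGP}.

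Section~\ref{sec:review} collects what we need about the coset. In section~\ref{sec:free} we identify the current algebra descendants with the asymptotic string states, and in section~\ref{sec:reflection} we derive the reflection matrix. Absorption and superradiance are the subject of section~\ref{sec:absorption}, and quasinormal modes that of section~\ref{sec:qnm}. Section~\ref{sec:discussion} describes the limits of the results. Two calculations are placed in appendices~\ref{app:ope} and~\ref{app:det}.

\section{Review of the time-like coset}
\label{sec:review}

This section fixes our conventions for the gauging and for the $SL(2,\mathbb{R})$ primaries. A bar labels right-movers, and a star denotes complex conjugation.

\subsection{Background and gauge constraints}

Both WZW factors in \eqref{coset} have supersymmetric level $k\geq2$. The gauged subgroup acts on $g\in SL(2,\mathbb{R})$, $g'\in SU(2)$ and the circle by \cite{CG}
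\begin{equation}
\begin{gathered}
g\to e^{a_1\epsilon\sigma_3/\sqrt k}\,g\,e^{b_1\epsilon\sigma_3/\sqrt k}\,,\qquad
g'\to e^{ia_2\epsilon\sigma_3/\sqrt k}\,g'\,e^{ib_2\epsilon\sigma_3/\sqrt k}\,,\\
(x_L,x_R)\to(x_L+a_3\epsilon,\;x_R+b_3\epsilon)\,,\qquad
\textstyle\sum_i a_i^2=\sum_i b_i^2=1\,.
\end{gathered}
\end{equation}
We consider the non-extremal backgrounds, $a_1,b_1>0$. Their temperature and angular velocities on $\mathbb{S}^3$ are
\begin{equation}
\label{thermo}
T=\frac{1}{\pi\sqrt k\,\ell_s}\,\frac{a_1b_1}{a_1+b_1}\,,\qquad
\Omega_L=\frac{a_2b_1}{a_1+b_1}\,,\qquad
\Omega_R=-\frac{a_1b_2}{a_1+b_1}\,.
\end{equation}
In these units, the horizon generator moves on the asymptotic sphere with maximal speed $|\Omega_L|+|\Omega_R|$. The parameters $a_3$, $b_3$ set the momentum and winding charges.

After gauge fixing, one has the ungauged WZW model and a free time-like superfield, constrained by one null current and its superpartner in each chirality. The momentum of the time-like field is the asymptotic frequency $\omega$ \cite{CG}. We rescale the frequency and the circle momenta as
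\begin{equation}
E=\tfrac12\sqrt k\,\ell_s\,\omega\,,\qquad P_{L,R}=\tfrac12\sqrt k\,\ell_s\,p_{L,R}\,,
\end{equation}
and denote by $P_T$ the momentum on $\mathbb{T}^4$ rescaled in the same way. The zero modes of the constraints give
\begin{equation}
\label{gauge}
E=a_1\lambda+a_2m'+a_3P_L=b_1\bar\lambda-b_2\bar m'-b_3P_R\,.
\end{equation}
Here $m'$, $\bar m'$ are the total $SU(2)$ charges, and $\lambda$, $\bar\lambda$ are the eigenvalues of the gauged $SL(2,\mathbb{R})$ generators. These generators are boosts, so the corresponding $sl(2)$ weights are\footnote{In the constraints of \cite{CG} the letters $m$, $\bar m$ stand for our $\lambda$, $-\bar\lambda$.}
\begin{equation}
m=i\lambda\,,\qquad \bar m=i\bar\lambda\,.
\end{equation}

Let $\mathcal{C}$ be the unitary superconformal theory on $\mathbb{S}^3\times\mathbb{S}^1\times\mathbb{T}^4$, with $c=12-6/k$. It has a $U(1)$ current $K$ whose eigenvalue, denoted by the same letter, obeys
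\begin{equation}
vK=a_2m'+a_3P_L\,,\qquad v=\sqrt{1-a_1^2}\,.
\end{equation}
For $v=0$ we set $K=m'$. The left-moving null current is then
\begin{equation}
\label{null}
a_1\Lambda+vK-W\,,
\end{equation}
where $\Lambda$ and $W$ have eigenvalues $\lambda$ and $E$. The self-contractions of $\Lambda$, $K$, $W$ are $k/2$, $k/2$, $-k/2$. The right-movers are treated in the same way, so we mostly display one chirality.

\subsection{Reflection of ground states}

The total $sl(2)$ currents, with $J^3=i\Lambda$, and their superpartners obey
\begin{equation}
\label{ope}
\begin{gathered}
J^3(z)J^3(0)\sim-\frac{k}{2z^2}\,,\qquad J^3(z)J^\pm(0)\sim\pm\frac{J^\pm}{z}\,,\qquad
J^+(z)J^-(0)\sim\frac{k}{z^2}-\frac{2J^3}{z}\,,\\
\psi^3(z)\psi^3(0)\sim-\frac{k}{2z}\,,\qquad \psi^+(z)\psi^-(0)\sim\frac{k}{z}\,.
\end{gathered}
\end{equation}
The currents
\begin{equation}
\label{bos}
j^3=J^3-\tfrac1k\,\psi^+\psi^-\,,\qquad j^\pm=J^\pm\pm\tfrac2k\,\psi^3\psi^\pm
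\end{equation}
commute with the fermions and have level $k+2$. We write the spin of their primaries as $j=\nu-\frac12$, and the weights as $\mu$, $\bar\mu$. The conformal dimension is $(\frac14-\nu^2)/k$.

Outside the horizon $g=e^{\alpha\sigma_3}e^{\theta\sigma_1}e^{\beta\sigma_3}$ with $\theta>0$. The eigenfunction of the Casimir that is ingoing at $\theta=0$ is
\begin{equation}
\label{ingoing}
\frac{e^{-2\mu\alpha+2\bar\mu\beta}\,(\tanh\theta)^{-\mu-\bar\mu}}{\Gamma(1-\mu-\bar\mu)\,(\cosh\theta)^{1+2\nu}}\;
{}_2F_1\!\left(\tfrac12+\nu-\mu,\,\tfrac12+\nu-\bar\mu;\,1-\mu-\bar\mu;\,\tanh^2\theta\right).
\end{equation}
At large $\theta$ it is a sum of two waves $e^{(-1\pm2\nu)\theta}$. The first one, which we call the source, has a coefficient proportional to
\begin{equation}
\label{source}
\frac{\Gamma(2\nu)}{\Gamma(\frac12+\nu-\mu)\,\Gamma(\frac12+\nu-\bar\mu)}\,.
\end{equation}
The coefficient of the second follows by $\nu\to-\nu$. In the exact theory their ratio is \cite{Teschner,GK,EGKR}
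\begin{equation}
\label{R0}
R(\nu)\,\rr_\nu(\mu)\,\rr_\nu(\bar\mu)\,,\qquad
\rr_\nu(\mu)=\frac{\Gamma(\frac12+\nu-\mu)}{\Gamma(\frac12-\nu-\mu)}\,,\qquad
R(\nu)=X^{2\nu}\,\frac{\Gamma(-2\nu)\,\Gamma(1-\frac{2\nu}{k})}{\Gamma(2\nu)\,\Gamma(1+\frac{2\nu}{k})}\,,
\end{equation}
with $X$ a positive constant. Scattering states of positive frequency have $\nu=-is$ with $s>0$, and then $|R(\nu)|=1$.

\section{Free-field construction}
\label{sec:free}

Excited strings are current algebra descendants, but a distant observer describes them by free oscillators. In this section we construct the map between the two descriptions and show that it is invertible in the range that we need.

\subsection{Currents}

Take a three-dimensional space with an orthogonal basis $\xi$, $\tau$, $\varphi$ such that
\begin{equation}
(\tau,\tau)=-(\xi,\xi)=-(\varphi,\varphi)=\frac k2\,.
\end{equation}
To each vector $u$ we associate a current $u(z)$ and a fermion $\chi_u(z)$, with
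\begin{equation}
u(z)\,u'(0)\sim\frac{(u,u')}{z^2}\,,\qquad \chi_u(z)\,\chi_{u'}(0)\sim\frac{(u,u')}{z}\,.
\end{equation}
The exponential $e^p$ has charge $(u,p)$ under $u(z)$. The supercurrent
\begin{equation}
\label{G}
G=\frac2k\left(\tau\chi_\tau-\xi\chi_\xi-\varphi\chi_\varphi-\partial\chi_\varphi\right)
\end{equation}
has $c=\frac92+\frac6k$, and describes a linear dilaton along $\varphi$. We introduce the null vectors
\begin{equation}
\eta=\frac2k\,(\tau-\xi)\,,\qquad u_\pm=\tau\pm\varphi\,,
\end{equation}
which obey $(\eta,\xi)=(\eta,u_\pm)=1$ and $(u_+,u_-)=k$. The algebra \eqref{ope} is realized by
\begin{equation}
\label{realization}
\psi^3=\chi_\xi\,,\qquad \psi^\pm=\chi_{u_\pm}e^{\pm\eta}\,,\qquad
J^3=\xi\,,\qquad J^\pm=\left(u_\pm\pm\chi_\eta\chi_{u_\pm}\right)e^{\pm\eta}\,.
\end{equation}
In terms of $B=\frac1k\chi_{u_+}\chi_{u_-}$, the currents \eqref{bos} become
\begin{equation}
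\label{bosfree}
j^3=\xi-\eta-B\,,\qquad j^\pm=(u_\pm-B)\,e^{\pm\eta}\,.
\end{equation}
Appendix~\ref{app:ope} verifies these statements, and shows that \eqref{G} is the supercurrent of the WZW model.

\subsection{Fock spaces and descendants}
\label{sec:iso}

Let $\mathcal{F}_\nu$ be the sum of the Fock spaces with momenta
\begin{equation}
p=m\,\eta+\frac{2j}{k}\,\varphi\,,\qquad m\in i\lambda+\mathbb{Z}\,,
\end{equation}
in the NS or the R sector. The operator $J^3_0$ equals $m$ on the Fock space labelled by $m$. On the ground states $B_0$ has eigenvalue $f=0$ in the NS sector, and $f=\pm\frac12$ in the R sector. From \eqref{bosfree}, the ground states are primaries of weight $\mu=m-f$, with
\begin{equation}
\label{top}
j^3_0|\mu\rangle=\mu\,|\mu\rangle\,,\qquad j^\pm_0|\mu\rangle=(\mu\mp j)\,|\mu\pm1\rangle\,.
\end{equation}
The Casimir $C=-(j_0^3)^2+\frac12\{j_0^+,j_0^-\}$ equals $\frac14-\nu^2$ on them.

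Let $\mathcal{M}_\nu$ be the space freely generated from the same ground states by the modes $j^a_{-n}$, $\psi^a_{-r}$ with $n,r>0$. A basis is given by ordered monomials acting on the ground states. We define the boost spin $\sigma$ of a basis vector as $f$ plus the $J^3$ charge of its monomial, so that $m=\mu+\sigma$. The mode $\psi^\pm_{-1/2}$ can occur only once, and every other charged mode costs at least one unit of level. At level $N$ we therefore have, in both sectors,
\begin{equation}
\label{sigma}
|\sigma|\leq N+\tfrac12\,.
\end{equation}

Substituting \eqref{realization} and \eqref{bosfree} in the monomials defines a map
\begin{equation}
U_\nu:\ \mathcal{M}_\nu\to\mathcal{F}_\nu
\end{equation}
that commutes with the currents. At fixed $N$ and $m$, both spaces are counted by three towers of bosonic and three towers of fermionic oscillators. Hence $U_\nu$ is a square matrix, and its entries are polynomials in $\nu$ and $m$.

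To see when it is invertible, suppose that it has a kernel, and take a vector $V\neq0$ of the lowest level $N$ in the kernel. We have $N>0$, since $U_\nu$ is the identity on the ground states. The kernel is invariant under the currents, so all positive modes annihilate $V$. The fermionic conditions say that $V$ contains no fermionic creation operators. The bosonic conditions say that the Sugawara operator $L_0$ of the $j^a$ acts on $V$ as $C/k$. Comparing with its value at level $N$ gives
\begin{equation}
\label{cas}
C\,V=\left(\tfrac14-\nu^2+kN\right)V\,.
\end{equation}
Under the zero modes, the bosonic descendants of level $N$ form the tensor product of \eqref{top} with a finite-dimensional representation. The weights $\delta$ of the latter are integers with $|\delta|\leq N$. By a theorem of Kostant \cite{Kostant}, the tensor product of any module on which $C=\frac14-\nu^2$ with such a representation is annihilated by $\prod_\delta\big[C-\frac14+(\nu+\delta)^2\big]$. Thus \eqref{cas} requires $(\nu+\delta)^2=\nu^2-kN$ for some $\delta$. This forces $\delta\neq0$ and makes $\nu$ real, with
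\begin{equation}
|\nu|=\frac{\delta^2+kN}{2|\delta|}\geq\frac{k+1}{2}\,.
\end{equation}
We conclude that, at every level and for every complex $m$,
\begin{equation}
\label{iso}
U_\nu\ \text{ is invertible for }\ \nu\in\mathcal{D}=\mathbb{C}\setminus\left\{\nu\in\mathbb{R}:\ |\nu|\geq\tfrac{k+1}{2}\right\}.
\end{equation}
In particular, $U_\nu^{-1}$ is holomorphic there. The argument also shows that for $\nu\in\mathcal{D}$ no non-zero vector of positive level is annihilated by all the positive modes.

\subsection{Asymptotic states and mass-shell condition}
\label{sec:shell}

The gauge constraints involve only the free superfields of $\Lambda=-i\xi$, $K$ and $W$. As in light-cone quantization, they remove the null direction \eqref{null} and its conjugate. What remains is the superfield of
\begin{equation}
\label{Khat}
\hat K=a_1K-v\Lambda\,,
\end{equation}
which is orthogonal to \eqref{null} and has self-contraction $k/2$. The coset states are therefore built from the superfields $\tau$, $\varphi$, $\hat K$, and from the part of $\mathcal{C}$ that commutes with the superfield $K$.

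The field $-i\tau$ is time-like and has momentum $\lambda$. By \eqref{gauge} and \eqref{Khat},
\begin{equation}
E=\frac{\lambda+v\hat K}{a_1}\,,\qquad K=\frac{\hat K+v\lambda}{a_1}\,,\qquad E^2-K^2=\lambda^2-\hat K^2\,.
\end{equation}
This is a boost with velocity $v$. Applying the same boost to the oscillators turns the coset space of states into that of $\mathbb{R}_t\times\mathbb{R}_\varphi\times\mathcal{C}$. We thus obtain every one-string state of the asymptotic linear dilaton background, including those with winding, without any $SL(2,\mathbb{R})$ spectral flow. The physical states obey the super-Virasoro constraints and are defined modulo null states.

From now on $N$ denotes the level of the $\tau$, $\varphi$ oscillators. Let $h_\perp$ be the weight of the remaining factors, without the zero-mode term $\hat K^2/k$. The $L_0$ constraint takes the same form in both sectors,
\begin{equation}
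\label{shell}
\nu^2+\lambda^2-\hat K^2=\Delta\,,\qquad \Delta=\tfrac14+k\left(N+h_\perp-\tfrac12\right).
\end{equation}
Unitarity of $\mathcal{C}$ gives $h_\perp\geq0$ in the NS sector, and $h_\perp\geq\frac{c}{24}=\frac12-\frac1{4k}$ in the R sector. Hence
\begin{equation}
\label{Delta}
\Delta\geq\tfrac14+k\left(N-\tfrac12\right)\quad\text{(NS)}\,,\qquad\qquad \Delta\geq kN\quad\text{(R)}\,.
\end{equation}
In the asymptotic variables, \eqref{shell} reads
\begin{equation}
\label{M}
\nu^2=M^2-E^2\,,\qquad M^2=\Delta+K^2=\left(j'+\tfrac12\right)^2+P_L^2+P_T^2+kn\,.
\end{equation}
Here $j'$ is the spin of the bosonic $SU(2)$ primary. After the GSO projection $n$ is a non-negative integer, the total oscillator level being $n+\frac12$ in the NS sector and $n$ in the R sector. Level matching says that both chiralities have the same $M$.

\section{Reflection matrix}
\label{sec:reflection}

We now extend \eqref{R0} to all string states, and then compare with the known massless result.

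\subsection{Arbitrary level}

An ingoing string state is a linear combination of descendants of the ingoing primaries \eqref{ingoing}. The currents are regular at the horizon, so they preserve this boundary condition. At large $\theta$ they act through \eqref{realization} on each of the two waves separately. A basis monomial acting on a primary therefore has its source part given by $U_\nu$ and its reflected part given by $U_{-\nu}$. Their relative coefficient is \eqref{R0} at $\mu=m-\sigma$ and $\bar\mu=\bar m-\bar\sigma$.

By \eqref{iso}, every source arises in this way. The reflection matrix is
\begin{equation}
\label{Rfull}
\mathcal{R}=R(\nu)\;S\otimes\bar S\,,
\end{equation}
where $S:\mathcal{F}_\nu\to\mathcal{F}_{-\nu}$ is given on the states with $m=i\lambda$ by
\begin{equation}
\label{S}
S=U_{-\nu}\;\operatorname{diag}\left[\frac{\Gamma(\frac12+\nu-i\lambda+\sigma)}{\Gamma(\frac12-\nu-i\lambda+\sigma)}\right]\,U_\nu^{-1}\,.
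\end{equation}
The diagonal matrix is written in the monomial basis. At any given level, \eqref{S} is a finite algebraic expression.

The relation
\begin{equation}
\label{rec}
\rr_\nu(\mu+1)=\frac{\mu+j+1}{\mu-j}\;\rr_\nu(\mu)
\end{equation}
states that multiplication by $\rr_\nu(\mu)$ intertwines \eqref{top} with its image under $j\to-1-j$. Consequently $S$ commutes with all modes of $J^a$ and $\psi^a$, and with $G$. In particular it acts trivially on the superfield $\xi$, so it is an operator on the $\tau$, $\varphi$ oscillators alone. It commutes with the gauge and super-Virasoro constraints, and maps physical states to physical states and null states to null states.

\subsection{Massless states}
\label{sec:massless}

At level $\frac12$ we have $\psi^\pm_{-1/2}|m\mp1\rangle=\chi_{u_\pm,-1/2}|m\rangle$. Thus $S$ multiplies these two states by $\rr_\nu(m\mp1)$. The operator $G_{1/2}$ sends them to $\big(m\mp(j+1)\big)|m\rangle$, and the physical combination is
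\begin{equation}
V_\nu=\left(\frac{\chi_{u_+,-1/2}}{m-j-1}-\frac{\chi_{u_-,-1/2}}{m+j+1}\right)|m\rangle\,.
\end{equation}
Using \eqref{rec} we find
\begin{equation}
\label{example}
S\,V_\nu=\rr_\nu(m)\left(\frac{\chi_{u_+,-1/2}}{m+j}-\frac{\chi_{u_-,-1/2}}{m-j}\right)|m\rangle=\rr_\nu(m)\,V_{-\nu}\,.
\end{equation}
The pole at $m=-j$ is cancelled by a zero of $\rr_\nu$, and the pole at $m=j$ survives. This is the pole structure found in \cite{CG}.

\section{Absorption}
\label{sec:absorption}

In this section $E>M$ is real and $\nu=-is$, with $s=\sqrt{E^2-M^2}$. We calculate the fraction of the incoming flux that is absorbed, and determine when it is negative.

\subsection{Greybody factors}

The Hermitian form on $\mathcal{F}_{\pm\nu}$ is the usual one for free fields. The non-zero bosonic modes and all fermionic modes obey $u_n^\dagger=-u_{-n}$ and $\chi_{u,r}^\dagger=-\chi_{u,-r}$ for $u=\xi,\tau,\varphi$. The ground state with labels $(m,f)$ is paired with the one with labels $(-m^*,-f)$, so $\mu$ is paired with $-\mu^*$. With this form,\footnote{The operators $e^{\pm\eta}(z)$ are self-adjoint because $\eta$ is null and orthogonal to all the momenta. For imaginary $\nu$ we have $\varphi_0^\dagger=1-\varphi_0$, and the shift by one cancels the commutator of $u_{\pm,0}$ with $e^{\pm\eta}$.}
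\begin{equation}
\label{adjoint}
(j^a_n)^\dagger=-j^a_{-n}\,,\qquad(\psi^a_r)^\dagger=-\psi^a_{-r}\,.
\end{equation}

On the ground states, $S$ rescales the pairing by
\begin{equation}
\kappa=\rr_\nu(-\mu^*)^*\;\rr_\nu(\mu)
=\frac{\Gamma(\frac12-\nu+\mu)\,\Gamma(\frac12+\nu-\mu)}{\Gamma(\frac12+\nu+\mu)\,\Gamma(\frac12-\nu-\mu)}
=\frac{\cos\pi(\mu+\nu)}{\cos\pi(\mu-\nu)}\,.
\end{equation}
This is invariant under $\mu\to\mu+1$, so it is the same number for all ground states of $\mathcal{F}_\nu$. Since $\mu\in i\lambda+\mathbb{Z}$ in the NS sector and $\mu\in i\lambda+\frac12+\mathbb{Z}$ in the R sector,
\begin{equation}
\kappa_{\rm NS}=\frac{\cosh\pi(\lambda-s)}{\cosh\pi(\lambda+s)}\,,\qquad
\kappa_{\rm R}=\frac{\sinh\pi(\lambda-s)}{\sinh\pi(\lambda+s)}\,.
\end{equation}

Now consider the form $\langle SV_1,SV_2\rangle-\kappa\langle V_1,V_2\rangle$. It obeys \eqref{adjoint}, because $S$ commutes with the currents. By \eqref{iso}, $V_1$ and $V_2$ are descendants of ground states. Moving the creation operators across reduces the form to its values on ground states, which vanish. Therefore, at all levels,
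\begin{equation}
\label{unitary}
\langle SV_1,SV_2\rangle=\kappa\,\langle V_1,V_2\rangle\,.
\end{equation}
As a check, the state in \eqref{example} has norm $2k\re\big[\nu^2-(m+\frac12)^2\big]^{-1}$. This is even in $\nu$, and $|\rr_\nu(i\lambda)|^2=\kappa_{\rm NS}$.

In the NS sector, the form restricts to the norm of physical states. In the R sector the norm is instead the pairing $\langle V_1,V_2'\rangle$, where $G_0V_2'=V_2$ for the total supercurrent. It equals the Dirac current in any free direction divided by the momentum in that direction. Since $S$ commutes with $G_0$, this pairing is also rescaled by $\kappa$.

Both norms are positive by the flat-space no-ghost theorem \cite{GT,Polchinski}. That theorem applies whenever time and one spatial direction are free, the light-cone momentum is non-zero, and the rest of the theory is unitary. Here we use $t$ and one direction of $\mathbb{T}^4$. The radial flux of each wave is $\mp s$ times its norm. We arrive at
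\begin{equation}
\mathcal{R}^\dagger\mathcal{R}=\kappa\,\bar\kappa\;\mathbf{1}
\end{equation}
on the physical states. The absorption probability $\mathcal{A}=1-\kappa\bar\kappa$ is
\begin{equation}
\label{greybody}
\begin{aligned}
\mathcal{A}_{\text{NS-NS}}&=\frac{\sinh(2\pi s)\,\sinh\pi(\lambda+\bar\lambda)}{\cosh\pi(\lambda+s)\,\cosh\pi(\bar\lambda+s)}\,,\\
\mathcal{A}_{\text{NS-R}}&=\frac{\sinh(2\pi s)\,\cosh\pi(\lambda+\bar\lambda)}{\cosh\pi(\lambda+s)\,\sinh\pi(\bar\lambda+s)}\,,\\
\mathcal{A}_{\text{R-R}}&=\frac{\sinh(2\pi s)\,\sinh\pi(\lambda+\bar\lambda)}{\sinh\pi(\lambda+s)\,\sinh\pi(\bar\lambda+s)}\,,
\end{aligned}
\end{equation}
and $\mathcal{A}_{\text{R-NS}}$ follows by exchanging $\lambda$ and $\bar\lambda$. The first line is the known ground state expression. We have shown that it holds for every NS-NS state. The oscillator content enters only through the mass and the charges.

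\subsection{Superradiance}

On an R side of the string, \eqref{Delta} gives $M\geq|K|$, and so $\lambda=(E-vK)/a_1>0$. Hence $\mathcal{A}>0$ in the NS-R, R-NS and R-R sectors. In the NS-NS sector, $\mathcal{A}$ has the sign of
\begin{equation}
\lambda+\bar\lambda=\frac{a_1+b_1}{a_1b_1}\,(E-\Omega\cdot Q)\,,\qquad
\Omega\cdot Q=\frac{b_1(a_2m'+a_3P_L)-a_1(b_2\bar m'+b_3P_R)}{a_1+b_1}\,.
\end{equation}
A state is amplified exactly in the range $M<E<\Omega\cdot Q$. For minimally coupled scalars $|m'|,|\bar m'|\leq j'$. Then $|K|<M$ on both sides, and the range is empty.

Polarization along the sphere changes this. Consider the gravitons $\psi'^{\pm}_{-1/2}\,\bar\psi'^{\pm}_{-1/2}|j'=0\rangle$, where $\psi'^a$ are the $SU(2)$ fermions, with no momentum or winding. They are physical, since the zero modes of the $SU(2)$ currents annihilate $|j'=0\rangle$. They have $M=\frac12$ and $|m'|=|\bar m'|=1$. For a suitable choice of the two signs $\Omega\cdot Q=|\Omega_L|+|\Omega_R|$. The background therefore superradiates if
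\begin{equation}
\label{sufficient}
|\Omega_L|+|\Omega_R|>\frac12\,.
\end{equation}

No other string state has a larger ratio of $SU(2)$ charge to mass. For $n=0$ in \eqref{M} we have $|m'|\leq j'+1\leq2(j'+\frac12)$. For $n\geq1$, unitarity bounds $m'^2/k$ by the $SU(2)$ conformal weight, so that
\begin{equation}
m'^2\leq j'(j'+1)+k\left(n+\tfrac12\right)\leq4\left[\left(j'+\tfrac12\right)^2+kn\right].
\end{equation}
In all cases $\frac14m'^2+P_L^2\leq M^2$. The Cauchy-Schwarz inequality then gives $|a_2m'+a_3P_L|\leq M\sqrt{4a_2^2+a_3^2}$, and similarly for the right-movers. It follows that no string state superradiates if
\begin{equation}
\label{necessary}
\frac{b_1\sqrt{4a_2^2+a_3^2}+a_1\sqrt{4b_2^2+b_3^2}}{a_1+b_1}\leq1\,.
\end{equation}
For $a_3=b_3=0$, the left-hand side equals $2(|\Omega_L|+|\Omega_R|)$. In that case \eqref{sufficient} is necessary and sufficient, for every $k$. For instance, the backgrounds with $a_2=b_2$ and $a_3=b_3=0$ superradiate exactly when $|a_2|>\frac12$.

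\section{Quasinormal modes}
\label{sec:qnm}

Massive fields that superradiate can form growing bound states, so the last result makes the question of stability pressing. In this section we continue to complex $E$, locate the modes, and show that none of them grows.

\subsection{Frequencies}

By a mode we mean an ingoing physical state without a source, whose spin obeys the unitarity bound
\begin{equation}
\label{window}
0<\re\nu<\frac k2\,.
\end{equation}
This is the bound $-\frac12<j<\frac{k-1}2$ on normalizable states \cite{GK,MO}, imposed on the real part of $j$ as in \cite{Li}. The lower limit says that the wave decays in the radial direction. It holds throughout the upper half of the $E$ plane, where $\nu=\sqrt{M^2-E^2}$.\footnote{The factor $R(\nu)$ has poles at real $\nu$ that do not depend on the gauging. Those with $\nu<k/2$ are due to logarithms in the large-$\theta$ expansion and do not signal the vanishing of the source. See \cite{AGK,BH} for discussions of such singularities.}

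The strip \eqref{window} lies inside $\mathcal{D}$. By \eqref{source}, the map from ingoing states to their sources is, up to a non-zero factor,
\begin{equation}
U_\nu\,\operatorname{diag}\left[\frac{1}{\Gamma(\frac12+\nu-i\lambda+\sigma)}\right]
\end{equation}
tensored with its right-moving counterpart. If no Gamma function has a pole, this map is invertible. It commutes with the constraints, so it is then invertible on physical states modulo null states as well, and there is no mode. Using \eqref{sigma}, we see that every mode obeys
\begin{equation}
\label{pole}
i\lambda=\nu-l\,,\qquad l\leq N\,,\qquad l\in\mathbb{Z}+\tfrac12\ \ \text{(NS)}\,,\qquad l\in\mathbb{Z}\ \ \text{(R)}\,,
\end{equation}
for some level $N$ allowed by \eqref{shell}, or else the same condition for the right-movers. By \eqref{S}, these are also the only possible poles of $S\otimes\bar S$ for $\nu\in\mathcal{D}$.

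Combining \eqref{pole} with $E=a_1\lambda+vK$ and \eqref{M} gives a quadratic equation, with solutions
\begin{equation}
\label{freq}
E=\frac1{v^2}\left[vK+ia_1l\mp ia_1\sqrt{(a_1l-ivK)^2+v^2M^2}\right],\qquad \nu=l+\frac{i(E-vK)}{a_1}\,.
\end{equation}
For $v=0$ the equation is linear, and $E=-i(M^2-l^2)/2l$. Setting $l=\frac12$, $K=0$ and $M^2=\frac14+\frac14k\ell_s^2p^2$, with $p$ the momentum on $\mathbb{T}^4$, we obtain
\begin{equation}
\omega=-\frac{ia_1}{v^2\sqrt k\,\ell_s}\left(\sqrt{1+v^2k\,\ell_s^2p^2}-1\right)=-\frac{i\,a_1\sqrt k\,\ell_s}{2}\,p^2+O(p^4)\,.
\end{equation}
The leading term is the left-moving diffusion mode of \cite{CG}.

\subsection{Stability}

Write $\nu=\nu_1+i\nu_2$ and $\gamma=\nu_1-l$. Then \eqref{pole} and \eqref{Khat} give
\begin{equation}
\lambda=\nu_2-i\gamma\,,\qquad \hat K=y+iv\gamma\,,\qquad y=a_1K-v\nu_2\,.
\end{equation}
The charge $K$ is real, so
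\begin{equation}
\label{imomega}
\im\omega=-\frac{2a_1}{\sqrt k\,\ell_s}\,\gamma\,.
\end{equation}
We have to show that $\gamma\geq0$. For $l\leq0$ we have $\gamma\geq\nu_1>0$.

For $l>0$, take the real and imaginary parts of the mass-shell condition \eqref{shell}. The terms $\nu_2^2$ cancel, and we are left with
\begin{equation}
\label{key}
\nu_1^2=\Delta+a_1^2\gamma^2+y^2\,,\qquad l\,\nu_2=v\gamma y\,.
\end{equation}
Since $l\leq N$, the bounds \eqref{Delta} imply, in either sector,
\begin{equation}
\label{chain}
\nu_1^2\geq\Delta\geq\tfrac14+k\left(l-\tfrac12\right).
\end{equation}
This gives $\nu_1\geq\frac12$, and also the upper bound $l\leq\frac12+(\nu_1^2-\frac14)/k$. Substituting the latter in $\gamma=\nu_1-l$, we find
\begin{equation}
\label{gamma}
\gamma\geq\frac1k\left(\nu_1-\frac12\right)\left(k-\frac12-\nu_1\right).
\end{equation}
The right-hand side is non-negative for $\nu_1\leq k-\frac12$. This range contains the strip \eqref{window}.

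Suppose that $\gamma=0$ inside the strip. Then \eqref{gamma} gives $\nu_1=l=\frac12$, and \eqref{key} and \eqref{chain} give $\Delta=\frac14$ and $y=\nu_2=0$. Hence $\lambda=K=E=0$ and $M=\frac12$. The right-moving modes obey the same equations with $a_i$ replaced by $b_i$, up to signs of charges. We have established the following.

\medskip
\noindent\emph{For every $k\geq2$ and every gauging with $a_1,b_1>0$, all modes at all string levels have $\im\omega\leq0$. Equality is possible only at $\omega=0$, for massless states with $j'=0$ and no momentum or winding.}
\medskip

The same inequalities give a gap. For $l\leq-\frac12$ we have $\gamma>\frac12$. For $l\geq1$, \eqref{Delta} gives $\Delta\geq k$ in both sectors. Inside the strip this means $\nu_1^2\geq k>2\nu_1$, so $\nu_1>2$ and $k>4$. Then \eqref{gamma} gives $\gamma>\frac32\cdot\frac38>\frac12$. With \eqref{imomega} and \eqref{thermo},
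\begin{equation}
-\im\omega>\frac{a_1}{\sqrt k\,\ell_s}>\pi T\qquad\text{for}\quad l\neq0,\tfrac12\,.
\end{equation}
Thus only the two lowest-spin families, $l=0$ and $l=\frac12$, can be long-lived.

The upper bound on $\nu$ cannot be dropped, and the value $k-\frac12$ is optimal for the mode equation. Take an NS state with $N=l$ and $K=h_\perp=0$, for which $\Delta=\frac14+k(l-\frac12)$. For $\nu_2=0$, \eqref{key} becomes $(l+\gamma)^2-a_1^2\gamma^2=\Delta$. At $l=k-\frac12$ this is solved by $\gamma=0$ and $\nu=k-\frac12$. For larger $l$ we have $\Delta<l^2$, and there is a root with $-l<\gamma<0$. These growing solutions lie beyond twice the unitarity bound on $j$.

\subsection{Multiplicities}

The condition \eqref{pole} is necessary, but the constraints remove some of its solutions. We now count those that remain on an NS side of the string.

Fix $j'$, $m'$, the momenta and $M$. Let $Z_{\mathcal{C}}(q)$ be the trace of $q^{L_0}$ over the NS states of $\mathcal{C}$ with these quantum numbers. Define integers $d_\sigma$ by taking $\sum_\sigma d_\sigma\zeta^\sigma$ to be the coefficient of $q^{\frac12+(M^2-\frac14)/k}$ in
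\begin{equation}
\label{generating}
Z_{\mathcal{C}}(q)\,\prod_{n=1}^\infty
\frac{(1+\zeta q^{n-\frac12})(1+\zeta^{-1}q^{n-\frac12})}{(1-\zeta q^n)(1-\zeta^{-1}q^n)}\;
\frac{(1-q^n)^2}{(1+q^{n-\frac12})^2}\,.
\end{equation}
In appendix~\ref{app:det} we show that, for $E\neq0$ and $\nu\in\mathcal{D}$,
\begin{equation}
\label{det}
\det S\big|_{\rm phys}\doteq\prod_\sigma\rr_\nu(i\lambda-\sigma)^{d_\sigma}\,.
\end{equation}
The symbol $\doteq$ denotes equality up to a locally holomorphic non-vanishing factor.

Consider a simple root \eqref{freq} with $E\neq0$, $\nu\in\mathcal{D}$ and $2\nu\notin\mathbb{Z}$. None of the functions $\rr_\nu(i\lambda-\sigma)$ vanishes there. By \eqref{S}, $S^{-1}$ is regular and $S$ has at most a simple pole. The rank of its residue on the physical states is therefore the order of the pole of \eqref{det}. Using $d_\sigma=d_{-\sigma}$, this is
\begin{equation}
\mathcal{N}_l=\sum_{\sigma\geq l+\frac12}d_\sigma\,.
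\end{equation}
Each of these $\mathcal{N}_l$ left-moving states can be combined with any physical right-moving state of the same mass.

At the massless level with $j'=m'=0$, we get $\sum_\sigma d_\sigma\zeta^\sigma=\zeta+4+\zeta^{-1}$. There is one mode with $l=\frac12$, in agreement with section~\ref{sec:massless}. At level $n$ with $j'=m'=0$, the highest power of $\zeta$ comes from $\zeta q^{1/2}(\zeta q)^n$, so $\mathcal{N}_{n+1/2}=1$. The largest value of $l$ allowed by \eqref{pole} thus survives the constraints at every level.

\section{Discussion}
\label{sec:discussion}

We have obtained the sphere two-point amplitude of all strings that reach the asymptotic region of the coset \eqref{coset}. It gives polarization-independent greybody factors, a superradiant regime at large angular velocity, and a quasinormal spectrum with no growing mode. The reflection matrix and the stability proof use only the unitarity of $\mathcal{C}$, its central charge, and the $U(1)$ current $K$. They should therefore be useful for other black holes built from $SL(2,\mathbb{R})$.

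The scope of the stability result is the following. It is a statement about modes at tree level, and it uses the unitarity bound \eqref{window} as the criterion for a normalizable string state. It does not address loop effects, such as the thermodynamic instability discussed in \cite{KS}, D-brane emission, or sectors of the world-sheet theory that have no asymptotic states. The extremal backgrounds with $a_1b_1=0$ require a parabolic gauging \cite{MT} and are not covered.

Two parts of the analysis could be sharpened. We have not counted the modes that come from an R side of the string. Also, when $a_3$ or $b_3$ is non-zero there is a gap between \eqref{sufficient} and \eqref{necessary}, in which the answer is decided by the condition $M<\Omega\cdot Q$ on the lattice of momenta and windings. Finally, the gravitons responsible for \eqref{sufficient} squash the three-sphere, in the same way as a separation of the fivebranes along a line or a ring does. It would be interesting to follow the backreaction of their spontaneous emission.

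\appendix

\section{Some operator products}
\label{app:ope}

Here we check the realization \eqref{realization}. Since $\eta$ is null, the exponentials have regular products among themselves, with
\begin{equation}
e^\eta(z)\,e^{-\eta}(0)=1+z\,\eta(0)+O(z^2)\,.
\end{equation}
The fermion products in \eqref{ope} follow from $(u_+,u_-)=k$ and $(u_\pm,u_\pm)=(u_\pm,\xi)=0$.

From \eqref{G} we have
\begin{equation}
\begin{aligned}
G_{1/2}\,\chi_{u,-1/2}|p\rangle&=\left(u,\,p+\tfrac2k\varphi\right)|p\rangle\,,\\
G_{-1/2}\,\chi_{u,-1/2}|p\rangle&=\left(u_{-1}+\chi_{p,-1/2}\,\chi_{u,-1/2}\right)|p\rangle\,.
\end{aligned}
\end{equation}
For $u=u_\pm$ and $p=\pm\eta$, the first coefficient is $\pm1\mp1=0$. Thus $\psi^a$ are superconformal primaries of weight $\frac12$, and $J^a=G_{-1/2}\psi^a$. The mixed products are
\begin{equation}
\begin{aligned}
z\,J^+(z)\,\psi^-(0)&\sim-\chi_{u_-}+k\chi_\eta-\chi_{u_+}=-2\psi^3\,,\\
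z\,J^+(z)\,\psi^+(0)&\sim\left(\chi_{u_+}-\chi_{u_+}\right)e^{2\eta}=0\,,\\
z\,J^+(z)\,\psi^3(0)&\sim-\psi^+\,,\qquad z\,J^3(z)\,\psi^\pm(0)\sim\pm\psi^\pm\,.
\end{aligned}
\end{equation}
Those with $J^-$ follow from the symmetry $(\tau,\xi)\to(-\tau,-\xi)$. Acting with $G_{-1/2}$ gives the products of the currents in \eqref{ope}. The expressions \eqref{bosfree} follow from \eqref{bos}, using $\psi^+\psi^-=kB+k\eta$ for the normal-ordered product and $B=-\frac2k\chi_\tau\chi_\varphi$.

The supercurrent \eqref{G} and the WZW supercurrent have the same operator products with $\psi^a$ and $J^a$. Their difference therefore corresponds to a state at level $\frac32$ of $\mathcal{F}_{\nu=1/2}$ that is annihilated by all positive modes of the currents. By section~\ref{sec:iso}, whose argument did not use the free-field supercurrent, this state vanishes.

\section{Determinant on physical states}
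\label{app:det}

In this appendix we derive \eqref{det}. At fixed quantum numbers, consider the NS states of the coset and the superconformal ghosts in the $-1$ picture that are annihilated by $b_0$ and by the total $L_0$. They form two finite-dimensional BRST complexes, built on $\mathcal{F}_{\nu}$ and $\mathcal{F}_{-\nu}$. We denote their components by $C^g$, with the ghost number $g$ normalized to zero on the ghost vacuum.

If two directions are free and the light-cone momentum is non-zero, the cohomology of such a complex vanishes for $g\neq0$, and $H^0$ is the space of physical states modulo null states \cite{Polchinski,LZ}. The proof is algebraic and does not use the reality of the momenta. For $E\neq0$ it applies to $t$ and one direction of $\mathbb{T}^4$. The BRST operator then has constant rank along the curve $\nu^2+E^2=M^2$. The closed states $Z^g$ and the exact states $B^g$ therefore form holomorphic vector bundles on this curve.

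The operator $S$ commutes with the BRST operator. Determinants are multiplicative in the exact sequences
\begin{equation}
0\to Z^g\to C^g\to B^{g+1}\to0\,,\qquad 0\to B^g\to Z^g\to H^g\to0\,,
\end{equation}
and so
\begin{equation}
\det S\big|_{H^0}\doteq\prod_g\left(\det S\big|_{C^g}\right)^{(-1)^g}\,.
\end{equation}

By \eqref{iso} and \eqref{S}, the determinant of $S$ at a given level of $\mathcal{F}_\nu$ is, in the sense of $\doteq$, the product of $\rr_\nu(i\lambda-\sigma)$ over the basis monomials of that level. Removing the superfield $\xi$, on which $S$ acts trivially, divides the generating function of the monomials by that of $j^3$ and $\psi^3$. What remains is the first fraction in \eqref{generating}, which counts the modes of $j^\pm$ and $\psi^\pm$ with the weight $\zeta^\sigma$. The ghosts, counted with the sign $(-1)^g$, give the second fraction. The other matter fields give $Z_{\mathcal{C}}(q)$. This proves \eqref{det}.

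\end{document}
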